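\documentclass[10pt,a4paper]{amsart}
\usepackage[shortlabels]{enumitem}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.9cm]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\zz}{\mathbb{Z}}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\sC}{\mathscr{C}}
\newcommand{\sD}{\mathscr{D}}
\newcommand{\OB}{\mathcal{O}_B}
\newcommand{\uP}{\underline{P}}
\newcommand{\Rep}{\mathbf{Rep}_{\zz_p}(G)}
\newcommand{\PGr}{\mathbf{PGrMod}}
\newcommand{\RZ}{\mathrm{RZ}}
\newcommand{\bRZ}{\mathbf{RZ}}
\newcommand{\GL}{\mathrm{GL}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spf}{Spf}

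\begin{document}

\begin{abstract}
We give a short proof of Daniels's theorem that Tannakian $(G,\mu)$-displays are equivalent to Lau's $G$-displays of type $\mu$, for every flat affine group scheme $G$ over $\zz_p$ and every cocharacter $\mu$. The only inputs are faithfully flat descent for ordinary modules and the local finiteness of the regular representation. The same computation presents the associated Rapoport-Zink stack as a quotient. Together with the theorem of Zink and Lau, it identifies this stack with the classical Rapoport-Zink space in the unramified EL case.
\end{abstract}

\title[The Tannakian description of $G$-displays]{A short proof of the Tannakian description of $G$-displays and Rapoport-Zink spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section{Introduction}

Fix a prime $p$. Zink's displays \cite{Zink2002} are modules over Witt vectors with a semilinear structure, and the nilpotent ones classify formal $p$-divisible groups \cite{Zink2002,Lau2008}. A $G$-structure on a display can be defined in two ways. B\"ultel and Pappas \cite{BP} and Lau \cite{Lau2021} use torsors, while Daniels \cite{Dan} uses tensor functors. Daniels proved that the definitions agree, and applied this to Rapoport-Zink spaces. The purpose of this paper is to give short proofs of the four theorems stated in the introduction of \cite{Dan}.

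We first state them. Let $G=\Spec A$ be a flat affine group scheme over $\zz_p$, let $k_0$ be a perfect field of characteristic $p$, and let $\mu$ be a cocharacter of $G$ over $W_0=W(k_0)$. (In \cite{Dan}, $G$ is of finite type and $k_0$ is finite.) Let $R$ be a $W_0$-algebra in which $p$ is nilpotent. Lau's Witt frame consists of a graded ring $S(R)=W(R)^\oplus$ and two homomorphisms $\sigma,\tau\colon S(R)\to W(R)$. A \emph{display} is a finite projective graded $S(R)$-module $M$ with an isomorphism $F^\sharp\colon M^\sigma\to M^\tau$; see \S\ref{sec-prelim}.

The action $g\mapsto\mu(z)^{-1}g\mu(z)$ of $\mathbb{G}_m$ defines a grading of $A_{W_0}$. For a graded $W_0$-algebra $C$, let $G(C)_\mu\subset G(C)$ be the group of graded homomorphisms $A_{W_0}\to C$. Put
\[
L^+_\mu G(R)=G(S(R))_\mu,\qquad L^+G(R)=G(W(R)),\qquad LG(R)=G(W(R)[1/p]).
\]
For $V\in\Rep$, the weights of $\mu$ define a grading $V_{W_0}=\bigoplus V^i$. This gives an exact tensor functor to graded modules,
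\[
\sC_\mu\colon V\longmapsto V\otimes S(R)=V_{W_0}\otimes_{W_0}S(R).
\]

\begin{thm}[{\cite[Theorem 1.1]{Dan}}]\label{thm-aut}
The action of $G$ on its representations induces an isomorphism of sheaves $L^+_\mu G\xrightarrow{\sim}\underline{\mathrm{Aut}}^\otimes(\sC_\mu)$.
\end{thm}

Lau's stack of \emph{$G$-displays of type $\mu$} is the fpqc quotient $[L^+G/L^+_\mu G]$ for the action
\[
U\cdot h=\tau(h)^{-1}U\sigma(h).
\]
A \emph{Tannakian $(G,\mu)$-display} over $R$ is an exact tensor functor $\sD$ from $\Rep$ to displays whose underlying tensor functor $\mathscr{M}$ to graded modules is fpqc-locally isomorphic to $\sC_\mu$. Let $Q_\sD=\underline{\mathrm{Isom}}^\otimes(\sC_\mu,\mathscr{M})$. For a section $\lambda$ of $Q_\sD$, let $\alpha_\sD(\lambda)$ be the point of $L^+G$ which acts on each representation as $(\lambda^\tau)^{-1}F^\sharp\lambda^\sigma$. The main theorem is the following.

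\begin{thm}[{\cite[Theorem 1.2]{Dan}}]\label{thm-main}
The functor $\sD\mapsto(Q_\sD,\alpha_\sD)$ is an equivalence from the category of Tannakian $(G,\mu)$-displays over $R$ to $[L^+G/L^+_\mu G](R)$.
\end{thm}

Now extend $k_0$ to $k=\overline{\mathbb{F}}_p$, and let $b=u\mu^\sigma(p)$ with $u\in G(W(k))$. The element $u$ defines a Tannakian $(G,\mu)$-display $\sD_u$ over $k$. Let $\bRZ_{G,\mu,b}(R)$ be the groupoid of Tannakian $(G,\mu)$-displays over $R$ with a $G$-quasi-isogeny to $\sD_u$ over $R/pR$, and let $\RZ_{G,\mu,b}(R)$ be its set of isomorphism classes; see \S\ref{sec-rz}. With $f$ the Witt vector Frobenius, put
\[
Y_b=\{(U,g)\in L^+G\times LG \mid g^{-1}bf(g)=U\mu^\sigma(p)\}.
\]

\begin{thm}[{\cite[Theorem 1.3]{Dan}}]\label{thm-quot}
The rule $(U,g)\cdot h=(U\cdot h,g\tau(h))$ defines an action of $L^+_\mu G$ on $Y_b$, and $\bRZ_{G,\mu,b}\cong[Y_b/L^+_\mu G]$.
\end{thm}

Finally, let $G=\GL_{\OB}(\Lambda)$ come from an unramified EL-datum $\mathbf{D}$, with $\mu$ acting on $\Lambda$ through the weights $0$ and $1$. The value of $\sD_u$ on $\Lambda$ is a Zink display over $k$. As in \cite{Dan}, we assume that it has no slope $0$, in the sense that it is nilpotent. (Remark \ref{rmk-slopes} treats the opposite normalization of slopes.) Let $X_0$ be its $p$-divisible group, and let $\RZ_{\mathbf{D}}(X_0)$ be the functor of Rapoport and Zink \cite{RZ}.

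\begin{thm}[{\cite[Theorem 1.5]{Dan}}]\label{thm-EL}
Evaluation on $\Lambda$ induces an isomorphism $\RZ_{G,\mu,b}\xrightarrow{\sim}\RZ_{\mathbf{D}}(X_0)$. Hence $\RZ_{G,\mu,b}$ is a formal scheme, formally smooth and locally formally of finite type over $\Spf W(k)$.
\end{thm}

For $G$ reductive and $\mu$ minuscule, $[Y_b/L^+_\mu G]$ is the stack of B\"ultel and Pappas, by \cite[Remark 6.3.4]{Lau2021}. Thus Theorem \ref{thm-EL} gives a case of their representability conjecture.

Let us compare our proofs with the original ones. There are three simplifications.

The first concerns descent. In \cite{Dan}, descent for graded modules, for displays and for $W(R)$-modules is imported from \cite{Lau2021} and \cite{Zink2002}. We need only the first of these, and we prove it. The ring $S(R)$ has a filtration whose quotients are ordinary $R$-modules, so morphisms of descent data lift from $R$ to $S(R)$. It follows that every descent datum is a direct summand of a trivial one. We make no use of the depth or the normal decomposition of a graded module.

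The second concerns Theorem \ref{thm-aut}. There is no need to carry gradings through the reconstruction of $G$ from its representations. Matrix coefficients of weight vectors are homogeneous and span $A_{W_0}$, and the theorem follows from this fact.

The third concerns the comparisons. In \cite{Dan}, Theorem \ref{thm-main} is proved by classifying graded fiber functors through the theory of gerbes, and then checking faithfulness, fullness and essential surjectivity. Theorem \ref{thm-EL} takes a second such verification, an equivalence between $1$-displays and Zink displays, and the comparison of a display with the Dieudonn\'e crystal of its $p$-divisible group. We omit all of these steps. Each stack in question is locally described by a matrix $U$, and in each of them a change of basis $h$ replaces $U$ by $\tau(h)^{-1}U\sigma(h)$. That is enough to identify them.

As a result, Theorems \ref{thm-aut}--\ref{thm-quot} rest only on faithfully flat descent for modules and on the local finiteness of $A$. Theorem \ref{thm-EL} also uses, as it does in \cite{Dan}, the theorem of Zink and Lau and the representability theorem of Rapoport and Zink. These are stated in \S\ref{sub-inputs}.

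\subsection{Earlier work}
The definitions and the four theorems are due to the authors named above, and several of our tools have known sources. Proposition \ref{prop-descent}(i) is \cite[Lemma 4.3.2]{Lau2021}, and part (ii) is in \cite[\S2.2]{Dan}. Reducing to ordinary descent by powers of the Verschiebung is the idea of Zink's Witt vector descent \cite{Zink2002}. Proposition \ref{prop-coeff}(i) and its proof are classical \cite{Saavedra}. The description of displays by matrices, and Lemma \ref{lem-isog}, go back to \cite{Zink2002}; see also \cite[\S2.3]{BP} and \cite[\S3]{Lau2021}. Daniels describes Tannakian displays by matrices after proving Theorem \ref{thm-main}, and deduces Theorem \ref{thm-quot} much as we do. Here that description also proves Theorems \ref{thm-main} and \ref{thm-EL}.

Theorem \ref{thm-main} was extended in \cite{Dan2} to \'etale sheaves of frames which satisfy descent for modules. For smooth $G$ there is now also a geometric approach, in which $G$-displays are $G$-bundles on a stack built from $[\Spec S(R)/\mathbb{G}_m]$; see \cite{GM,VW}. To reach Theorem \ref{thm-main} that way, one needs the Tannakian description of $G$-bundles on stacks \cite[Proposition 1.6]{Wedhorn} and a comparison of these bundles with $L^+_\mu G$-torsors. Neither is used here.

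\subsection{Notation}
\begin{itemize}[leftmargin=*]
\item $R$ is always a $W_0$-algebra in which $p$ is nilpotent. The words \emph{sheaf}, \emph{stack} and \emph{locally} refer to the fpqc topology on such algebras.
\item $W(R)$ has Frobenius $f$, Verschiebung $v$ and projection $w_0\colon W(R)\to R$. The ideal $I_R=\ker w_0=vW(R)$ lies in the Jacobson radical. We have $fv=p$ and $a\,v(x)=v(f(a)x)$, and $v(1)=p$ if $pR=0$. The Cartier map $W_0\to W(W_0)$ makes $W(R)$ a $W_0$-algebra.
\item $\Rep$ is the category of representations on finite free $\zz_p$-modules. Unadorned tensor products are over $\zz_p$. We also write $f$ for $1\otimes f$ on $V\otimes W(R)$.
\item $M^\phi$ is the base change of a module $M$ along a ring homomorphism $\phi$.
\item If a sheaf of groups $H$ acts on the right on a sheaf $Y$, then $[Y/H]$ is the stack of $H$-torsors with an equivariant map to $Y$.
\end{itemize}

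\section{Preliminaries}\label{sec-prelim}

\subsection{The Witt frame}
We recall the graded ring $S=S(R)$ of \cite[Example 2.1.3]{Lau2021}. Its nonpositive part is the polynomial ring $W(R)[t]$, with $\deg t=-1$. For $n\ge1$, $S_n$ is a copy of the $W(R)$-module $I_R$, whose elements we write as $v(x)_n$. For $m,n\geq 1$ one has
\[
v(x)_m\,v(y)_n=v(xy)_{m+n},\qquad t\,v(x)_1=v(x),\qquad t\,v(x)_{n+1}=v(px)_n.
\]
The ring homomorphisms $\sigma,\tau\colon S\to W(R)$ restrict to $f$ and to the identity on $S_0$, respectively, and
\begin{equation}\label{eq-sigmatau}
\sigma(t)=p,\qquad\sigma(v(x)_n)=x,\qquad\tau(t)=1,\qquad\tau(v(x)_n)=p^{n-1}v(x).
\end{equation}
The functor $S$ is a sheaf, because each $S_n(R)$ is $R^{\mathbb{N}}$ as a set. Let $\nu\colon S\to R$ be the ring homomorphism which is $w_0$ in degree $0$ and zero in the other degrees.

\begin{lemma}\label{lem-filt}
There are graded ideals $S=J^0\supset J^1=\ker\nu\supset J^2\supset\cdots$, functorial in $R$, with the following properties.
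\begin{enumerate}[label=\textup{(\roman*)}]
\item Each $S_n$ is complete and separated for the induced filtration.
\item Each $\gr^mS(R)=J^m/J^{m+1}$ is functorially a graded $R$-module, on which $S(R)$ acts $R$-linearly, and $\gr^mS(R)\otimes_RR'=\gr^mS(R')$ for every $R$-algebra $R'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $v(x)_n=v(x)t^{-n}$ for $n\le0$. For every $s\in S_a$ and $n\in\zz$ there is $c\in W(R)$ such that
\begin{equation}\label{eq-mult}
s\,v(x)_n=v(cx)_{n+a}\quad\text{for all }x\in W(R).
\end{equation}
Indeed, $c=f(s)$ works for $s\in S_0$, and $c=1$ or $p$ works for $s=t$. For $s=v(y)_a$ with $a\ge1$, take $c=y$ if $n\ge1$ and $c=py$ if $n=0$. The other cases follow on multiplying by powers of $t$.

For $m\ge0$ let $J^{m+2}$ consist, in degree $n$, of the elements $v(v^my)_n$ with $y\in W(R)$. This is an ideal, by \eqref{eq-mult} and the identity $c\,v^m(y)=v^m(f^m(c)y)$. Property (i) is clear. We have $S/J^2=R[t]$, so $\gr^0S=R$ and $\gr^1S=tR[t]$. The map $v(v^my)_n\mapsto w_0(y)$ identifies each graded piece of $\gr^{m+2}S$ with $R$, and $s$ acts between these pieces as multiplication by $w_0(f^m(c))$. This proves (ii).
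\end{proof}

\subsection{Graded modules}\label{sub-modules}
Let $\PGr(R)$ be the category of finite projective graded $S(R)$-modules, that is, of graded direct summands of finite free graded modules.

If $\mathcal{O}$ is any of the sheaves of rings $S$, $W$ and $W[1/p]$, then morphisms between finite projective $\mathcal{O}(R)$-modules descend. This holds for free modules, and it passes to direct summands. The next proposition deals with objects.

\begin{prop}\label{prop-descent}
\textup{(i)} The categories $\PGr(R)$ form a stack.

\textup{(ii)} A sequence $0\to M'\to M\to M''\to0$ in $\PGr(R)$ is exact if it is locally exact.
\end{prop}

\begin{proof}
Since $S$ commutes with finite products, it suffices to consider one faithfully flat map $R\to R'$. Let $R^\bullet$ be the cosimplicial ring with $R^i=R'\otimes_R\cdots\otimes_RR'$ ($i+1$ factors). A descent datum is a cosimplicial module $N^\bullet$, with $N^i\in\PGr(R^i)$, whose transition maps are base changes. We also regard it as a complex.

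By Lemma \ref{lem-filt}(ii), the functor $\gr^mN=J^mN/J^{m+1}N=N\otimes_S\gr^mS$ takes values in graded $R$-modules and commutes with base change. So $\gr^mN^\bullet$ is a descent datum of ordinary modules. By faithfully flat descent it has the form $E_m\otimes_RR^\bullet$, and its $H^1$ vanishes. Thus a homogeneous $1$-cocycle in $J^mN^1$ is congruent modulo $J^{m+1}N^1$ to the coboundary of an element of $J^mN^0$ of the same degree. Repeat this with the difference, and sum the resulting series by Lemma \ref{lem-filt}(i). We obtain
\begin{equation}\label{eq-H1}
H^1(J^mN^\bullet)=0\qquad(m\ge0).
\end{equation}

(i) By the case $m=1$, the map $H^0(N^\bullet)\to H^0(\gr^0N^\bullet)$ is surjective. Apply this to the internal Hom of two descent data. It says that every morphism between their reductions modulo $J^1$ lifts to a morphism of descent data.

The graded $R$-module $E_0$ is finite projective, so its identity map factors through $\gr^0L$ for some finite free graded $S(R)$-module $L$. Let $L^\bullet$ be the descent datum of $L$. Lifting the two factors gives morphisms
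\[
N^\bullet\longrightarrow L^\bullet\longrightarrow N^\bullet
\]
whose composite $e$ is the identity modulo $J^1$. Then $e$ is invertible. Indeed, extend it by the identity on a complement of $N^i$ in a finite free graded module. The determinant has degree $0$ and lies in $1+J^1$, so it lies in $1+I_{R^i}$ and is a unit. Hence $N^\bullet$ is isomorphic to the image of an idempotent endomorphism of $L^\bullet$. This idempotent descends to $L$, and its image there is the required module.

(ii) If the sequence is exact over $R'$, it splits over $R'$, so it gives a short exact sequence of descent data. Applying $H^0$ recovers the original sequence, which is exact by \eqref{eq-H1} with $m=0$.
\end{proof}

\subsection{Displays}
We write a display as $(M,F)$, where $F\colon M\to M^\tau$ is the $\sigma$-linear map with linearization $F^\sharp$. Morphisms are graded maps compatible with $F$. Tensor products and exact sequences are those of the underlying modules.

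An \emph{isodisplay} is a finite projective $W(R)[1/p]$-module with an $f$-linear endomorphism whose linearization is bijective. By \eqref{eq-sigmatau}, we have $f(\tau(s))=p^n\sigma(s)$ in $W(R)[1/p]$ for all $n\in\zz$ and $s\in S_n$. So multiplication by $p^n$ on $M_n$ induces an isomorphism $(M^\tau)^f[1/p]\to M^\sigma[1/p]$. Composing it with $F^\sharp$ makes $M^\tau[1/p]$ an isodisplay, with Frobenius
\begin{equation}\label{eq-phi}
\varphi(x\otimes1)=p^nF(x)\qquad(x\in M_n).
\end{equation}
This is the isodisplay of \cite[\S3.4]{Dan}, where $\varphi$ is defined by \eqref{eq-phi} for one $n$ such that $M_n\to M^\tau$ is bijective.

\subsection{Quotient stacks}
We use the following standard way of recognizing a quotient.

\begin{lemma}\label{lem-quot}
Let a sheaf of groups $H$ act on a sheaf $Y$, and let $\mathcal{X}$ be a stack. Suppose given objects $x_y\in\mathcal{X}(R)$ for $y\in Y(R)$, and identifications
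\[
\Hom(x_y,x_{y'})=\{h\in H(R)\mid y=y'\cdot h\},
\]
compatible with composition and base change. Suppose that every object of $\mathcal{X}$ is locally isomorphic to some $x_y$. For an object $x$, let $Q_x$ be the sheaf of pairs $(y,\lambda\colon x_y\xrightarrow{\sim}x)$, with the action $(y,\lambda)\cdot h=(y\cdot h,\lambda\circ h)$ and the projection to $Y$. Then $x\mapsto Q_x$ is an equivalence $\mathcal{X}\to[Y/H]$.
\end{lemma}

\begin{proof}
The sheaf $Q_{x_y}$ is the trivial torsor $H$ with the map $h\mapsto y\cdot h$. Hence every $Q_x$ is a torsor, and the functor identifies the full subcategory of the $x_y$ with the full subcategory of trivial torsors. On both sides every object lies locally in this subcategory, up to isomorphism. Gluing morphisms gives full faithfulness, and gluing objects then gives essential surjectivity.
\end{proof}

\section{$G$-displays}

\subsection{Graded fiber functors}
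Theorem \ref{thm-aut} is the case $C=S(R)$ of the following proposition.

\begin{prop}\label{prop-coeff}
Let $C$ be a $\zz_p$-algebra.
\begin{enumerate}[label=\textup{(\roman*)}]
\item Every tensor endomorphism $\lambda$ of the functor $V\mapsto V\otimes C$, from $\Rep$ to $C$-modules, is the action of a unique $g\in G(C)$.
\item Suppose that $C$ is a graded $W_0$-algebra. Then $g\in G(C)$ lies in $G(C)_\mu$ if and only if it preserves the grading of $V\otimes C$ for every $V$. If $G\to\GL(\Lambda)$ is a closed immersion, it suffices to test $V=\Lambda$.
\end{enumerate}
\end{prop}

\begin{proof}
For $x\in V$ and $\ell\in V^\vee$, let $c_{\ell,x}\in A$ be the function $g\mapsto\ell(gx)$. Let $G$ act on $A$ by right translation. Then $A$ is the filtered union of its finitely generated subrepresentations \cite[Proposition 2 and its corollary]{Serre}, and these are free because $A$ is flat. Let $\varepsilon$ be the counit. Every $a\in A$ is a matrix coefficient of such a subrepresentation, namely $a=c_{\varepsilon,a}$.

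(i) By naturality $\lambda$ acts on $A\otimes C$. Define $g\colon A\to C$ by $g(a)=\varepsilon(\lambda a)$. The map $x\mapsto c_{\ell,x}$ is $G$-equivariant, and its composite with $\varepsilon$ is $\ell$. Naturality therefore gives
\[
g(c_{\ell,x})=\ell(\lambda x).
\]
Since $c_{\ell,x}c_{\ell',x'}=c_{\ell\otimes\ell',x\otimes x'}$ and $\lambda$ respects tensor products and the unit, $g$ is an algebra homomorphism. The displayed formula says that $g$ acts as $\lambda$, and it determines $g$.

(ii) Let $x\in V^j$ and $\ell\in(V^i)^\vee$. Then $c_{\ell,x}\in A_{W_0}$ is homogeneous of degree $j-i$, and these coefficients span $A_{W_0}$. So $g\in G(C)_\mu$ if and only if $\ell(gx)\in C_{j-i}$ for all such $V$, $x$ and $\ell$. This says exactly that $g$ maps each $V^j$ into $(V\otimes C)_j$. For the last assertion, $A_{W_0}$ is generated as an algebra by the coefficients of $\Lambda$ and the inverse of their determinant, which has degree $0$.
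\end{proof}

\subsection{Tannakian $(G,\mu)$-displays}
For $U\in L^+G(R)$, define a Tannakian $(G,\mu)$-display by
\[
\sD_U(V)=\bigl(V\otimes S(R),\ U\circ(1\otimes\sigma)\bigr).
\]

\begin{proof}[Proof of Theorem \ref{thm-main}]
We check the hypotheses of Lemma \ref{lem-quot}.

First, Tannakian $(G,\mu)$-displays form a stack. Given a descent datum, the modules $\mathscr{M}(V)$ descend by Proposition \ref{prop-descent}(i). The rest of the structure consists of the maps $\mathscr{M}(V)\to\mathscr{M}(V')$, the tensor and unit isomorphisms, and the isomorphisms $F^\sharp$. These are morphisms of finite projective modules, so they descend, together with the identities among them. Morphisms of tensor functors descend for the same reason. Exactness descends by Proposition \ref{prop-descent}(ii).

Next, $\sigma$ and $\tau$ are $\zz_p$-linear, so $\sC_\mu^\sigma$ and $\sC_\mu^\tau$ are both the functor $V\mapsto V\otimes W(R)$. A lift of $\sC_\mu$ to a tensor functor into displays is a tensor isomorphism $\sC_\mu^\sigma\to\sC_\mu^\tau$. By Proposition \ref{prop-coeff}(i), the lifts are exactly the $\sD_U$. Hence every $\sD$ is locally isomorphic to some $\sD_U$.

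Finally, by Proposition \ref{prop-coeff}, a morphism $\sD_U\to\sD_{U'}$ is an element $h\in L^+_\mu G(R)$ with $\tau(h)U=U'\sigma(h)$. That is,
\begin{equation}\label{eq-hom}
\Hom(\sD_U,\sD_{U'})=\{h\in L^+_\mu G(R)\mid U=U'\cdot h\}.
\end{equation}

Lemma \ref{lem-quot} now gives an equivalence with $[L^+G/L^+_\mu G]$. A pair $(U,\lambda\colon\sD_U\xrightarrow{\sim}\sD)$ is the same as a section $\lambda$ of $Q_\sD$, with $U=\alpha_\sD(\lambda)$. So the equivalence is the stated functor.
\end{proof}

\section{RZ spaces}\label{sec-rz}

\subsection{The RZ functor}
From now on $R$ is a $W(k)$-algebra. Fix $u\in G(W(k))$ and put $b=u\mu^\sigma(p)$, where $\mu^\sigma(p)=f(\mu(p))$. This covers the framing pairs of \cite[\S4.1]{Dan}; the other axioms of a local Shimura datum are not needed.

By \eqref{eq-phi}, a Tannakian $(G,\mu)$-display $\sD$ gives a tensor functor $\sD[1/p]$ into isodisplays. A \emph{$G$-quasi-isogeny} is a tensor isomorphism between two such functors. An object of $\bRZ_{G,\mu,b}(R)$ is a pair $(\sD,\iota)$, with $\sD$ over $R$ and with $\iota$ a $G$-quasi-isogeny from $\sD_{R/pR}$ to $(\sD_u)_{R/pR}$. Morphisms are isomorphisms over $R$ compatible with $\iota$.

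The reduction modulo $p$ can be ignored, because
\begin{equation}\label{eq-modp}
W(R)[1/p]=W(R/pR)[1/p].
\end{equation}
Indeed, if $\mathfrak{a}$ is an ideal with $\mathfrak{a}^2=p\mathfrak{a}=0$, then Witt vectors with entries in $\mathfrak{a}$ add coordinatewise and so are killed by $p$. Apply this to the kernels of $R/p^{i+1}R\to R/p^iR$ for $i\ge1$. We may therefore view $u$ in $L^+G(R)$, and $\iota$ as an isomorphism $\sD[1/p]\to\sD_u[1/p]$ over $R$.

\subsection{The quotient presentation}

\begin{proof}[Proof of Theorem \ref{thm-quot}]
The objects $\sD$ descend by Theorem \ref{thm-main}, and the maps $\iota$ descend by \S\ref{sub-modules}. So $\bRZ_{G,\mu,b}$ is a stack.

By \eqref{eq-phi}, the Frobenius of $\sD_U[1/p](V)$ sends $x\in V^n$ to $p^nUf(x)=Uf(\mu(p)x)$. It is therefore $U\mu^\sigma(p)f$. By Proposition \ref{prop-coeff}(i), a $G$-quasi-isogeny from $\sD_U$ to $\sD_u$ is an element $g\in LG(R)$ with $gU\mu^\sigma(p)=bf(g)$. Thus every object is locally isomorphic to some $(\sD_U,g)$ with $(U,g)\in Y_b$.

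An element $h\in L^+_\mu G(R)$ is an isomorphism $\sD_{U\cdot h}\to\sD_U$, and it pulls the quasi-isogeny $g$ back to $g\tau(h)$. So the action preserves $Y_b$. By \eqref{eq-hom}, the morphisms $(\sD_U,g)\to(\sD_{U'},g')$ are the $h$ with $(U,g)=(U',g')\cdot h$. Apply Lemma \ref{lem-quot}.
\end{proof}

\section{Representability in the EL case}

\subsection{Zink displays and the classical functor}\label{sub-inputs}
A \emph{Zink display} over $R$ is a quadruple $\uP=(P_0,P_1,F_0,F_1)$. Here $P_0$ is a finite projective $W(R)$-module, and $I_RP_0\subset P_1\subset P_0$ is a submodule with $P_0/P_1$ projective over $R$. The maps $F_i\colon P_i\to P_0$ are $f$-linear, the image of $F_1$ generates $P_0$, and
\begin{equation}\label{eq-zink}
F_1(v(a)x)=aF_0(x)\qquad(a\in W(R),\ x\in P_0).
\end{equation}
Taking $a=1$ shows that $F_0=pF_1$ on $P_1$. The isodisplay of $\uP$ is $\uP[1/p]=(P_0[1/p],F_0)$.

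A Zink display is \emph{nilpotent} if and only if the Verschiebung $pF_0^{-1}$ has no slope $0$ at any geometric point of $\Spec R$. A $p$-divisible group over $R$ is \emph{formal} if and only if its geometric fibers are connected. See \cite[\S2.2]{Lau2013} for these pointwise criteria. They show that both properties are invariant under quasi-isogeny over $R/pR$.

\begin{thm}[Zink \cite{Zink2002}, Lau \cite{Lau2008}]\label{thm-ZL}
There is an additive equivalence $BT$ from nilpotent Zink displays over $R$ to formal $p$-divisible groups over $R$. It commutes with base change, and $\operatorname{Lie}BT(\uP)=P_0/P_1$ naturally.
\end{thm}

\begin{lemma}\label{lem-isog}
For Zink displays over a ring with $pR=0$, the map $\Hom(\uP,\uP')[1/p]\to\Hom(\uP[1/p],\uP'[1/p])$ is bijective.
\end{lemma}

\begin{proof}
It is injective because $P_0$ is finitely generated. As $P_0$ is also projective, a morphism of isodisplays comes, after multiplication by a power of $p$, from a linear map $a\colon P_0\to P_0'$ with $aF_0=F_0'a$. Since $p=v(1)$, the map $pa$ has image in $P_1'$, and $F_1'(pax)=F_0'(ax)=paF_1(x)$ for $x\in P_1$. So $pa$ is a morphism of Zink displays.
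\end{proof}

Fix an \emph{unramified EL-datum} $\mathbf{D}=(B,\OB,\Lambda)$. Thus $B$ is a finite product of matrix algebras over finite unramified extensions of $\qq_p$, $\OB$ is a maximal order, and $\Lambda$ is an $\OB$-module which is finite free over $\zz_p$. Let $G=\GL_{\OB}(\Lambda)$, and assume that $\Lambda_{W(k)}=\Lambda^0\oplus\Lambda^1$. A finite projective $R$-module $E$ with $\OB$-action satisfies the \emph{determinant condition} if
\[
\det(a\mid E\otimes_RR')=\det(a\mid\Lambda^0\otimes_{W(k)}R')
\]
for all $R$-algebras $R'$ and all $a\in\OB\otimes R'$.

Let $X_0$ be the $p$-divisible group with $\OB$-action attached to $b$; it is made explicit in \S\ref{sub-comparison}. Let $\bRZ_{\mathbf{D}}(X_0)(R)$ be the groupoid of pairs $(X,\rho)$, where
\begin{itemize}[leftmargin=2pc]
\item $X$ is a $p$-divisible group over $R$ with $\OB$-action, whose Lie algebra satisfies the determinant condition;
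\item $\rho$ is an $\OB$-linear quasi-isogeny from $X_{R/pR}$ to $(X_0)_{R/pR}$.
\end{itemize}
This is a stack, since finite locally free group schemes and their homomorphisms descend. By \cite[Theorem 3.25 and 3.82]{RZ}, its functor of isomorphism classes $\RZ_{\mathbf{D}}(X_0)$ is a formal scheme, formally smooth and locally formally of finite type over $\Spf W(k)$.

\subsection{The determinant condition}
We now describe Zink displays with $\OB$-action by the same matrices as before. Put
\[
M=\Lambda\otimes S(R),\qquad L_i=\Lambda^i\otimes_{W(k)}W(R),\qquad T_0=L_0\oplus L_1,\qquad T_1=I_RL_0\oplus L_1.
\]
The map $\tau$ identifies $S_{-1}$, $S_0$ and $S_1$ with $W(R)$, $W(R)$ and $I_R$. Hence $1\otimes\tau$ identifies $M_i$ with $T_i$ for $i=0,1$. Under this identification $1\otimes\sigma$ becomes the pair of maps $\sigma_i\colon T_i\to T_0$ given by
\[
\sigma_0(x+y)=f(x)+pf(y),\qquad\sigma_1(v(a)x+y)=af(x)+f(y)\qquad(x\in L_0,\ y\in L_1).
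\]
These satisfy \eqref{eq-zink}, and the image of $\sigma_1$ contains $\Lambda$, so it generates $T_0$. For $U\in L^+G(R)$, the parts of $\sD_U(\Lambda)$ of degrees $0$ and $1$ therefore form a Zink display with $\OB$-action,
\[
\uP_U=(T_0,T_1,U\sigma_0,U\sigma_1).
\]
Its isodisplay has Frobenius $U\sigma_0=U\mu^\sigma(p)f$. The quotient $T_0/T_1=\Lambda^0\otimes_{W(k)}R$ satisfies the determinant condition.

\begin{lemma}\label{lem-EL}
\textup{(i)} The map $h\mapsto\tau(h)$ is a bijection from $\{h\in L^+_\mu G(R)\mid U=U'\cdot h\}$ to the set of $\OB$-linear isomorphisms $\uP_U\to\uP_{U'}$.

\textup{(ii)} Let $\uP$ be a Zink display with $\OB$-action. Suppose that $P_0/P_1$ satisfies the determinant condition, and that $P_0[1/p]\cong T_0[1/p]$ as $\OB\otimes W(R)$-modules. Then Zariski-locally $\uP$ is $\OB$-linearly isomorphic to some $\uP_U$.
\end{lemma}

\begin{proof}
(i) Choose bases of $\Lambda^0$ and $\Lambda^1$. The graded endomorphisms of $M$, and the endomorphisms of $T_0$ which preserve $T_1$, are the block matrices with entries in
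\[
\begin{pmatrix}S_0&S_1\\S_{-1}&S_0\end{pmatrix}\qquad\text{and}\qquad\begin{pmatrix}W(R)&I_R\\W(R)&W(R)\end{pmatrix}
\]
respectively. So $\tau$ is an isomorphism between these two rings. Pass to the units which commute with $\OB$. By Proposition \ref{prop-coeff}(ii), $\tau$ then identifies $L^+_\mu G(R)$ with the group of $\OB$-linear automorphisms of the pair $(T_0,T_1)$. The identity $(1\otimes\sigma)\circ h=\sigma(h)\circ(1\otimes\sigma)$ on $M$ gives $\sigma_i\circ\tau(h)=\sigma(h)\circ\sigma_i$. As the image of $\sigma_1$ generates $T_0$, the map $\tau(h)$ is a morphism $\uP_U\to\uP_{U'}$ if and only if $\tau(h)U=U'\sigma(h)$.

(ii) The ring $\OB\otimes W(k)$ is a product of matrix algebras over $W(k)$. Let $e_j$ be the first diagonal matrix unit of the $j$th factor. By Morita equivalence, a module $E$ over this ring amounts to the family of $W(k)$-modules $e_jE$. We have
\[
\rk e_j(P_0/P_1)=\rk e_j\Lambda^0,\qquad\rk e_j(P_0/I_RP_0)=\rk e_j\Lambda_{W(k)}.
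\]
The first equality is the determinant condition for $1+(z-1)e_j$ over $R[z]$. The second follows from $P_0[1/p]\cong T_0[1/p]$ by base change to $W(\kappa)[1/p]$, for each geometric point $\Spec\kappa\to\Spec R$.

After a Zariski localization of $R$, there are therefore isomorphisms $e_j(T_0/I_RT_0)\to e_j(P_0/I_RP_0)$ which match the images of $e_jT_1$ and $e_jP_1$. Lift them to maps $e_jT_0\to e_jP_0$, which are isomorphisms by Nakayama's lemma. By Morita equivalence we may now assume that $(P_0,P_1)=(T_0,T_1)$, compatibly with $\OB$.

The $f$-linear map $F_0|_{L_0}\oplus F_1|_{L_1}$ equals $U\circ f$ for a unique linear endomorphism $U$ of $T_0$, and $U$ commutes with $\OB$. By \eqref{eq-zink}, $F_i=U\sigma_i$ for $i=0,1$. Since the image of $F_1$ generates $T_0$, the map $U$ is surjective, hence invertible. So $U\in L^+G(R)$ and $\uP=\uP_U$.
\end{proof}

\subsection{The comparison}\label{sub-comparison}
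Assume that the Zink display $\uP_u$ over $k$ is nilpotent, and put $X_0=BT(\uP_u)$.

\begin{proof}[Proof of Theorem \ref{thm-EL}]
Let $\mathcal{Z}(R)$ be the groupoid of pairs $(\uP,\gamma)$, where $\uP$ is a Zink display with $\OB$-action such that $P_0/P_1$ satisfies the determinant condition, and $\gamma\colon\uP[1/p]\to\uP_u[1/p]$ is an $\OB$-linear isomorphism. Every such $\uP$ is nilpotent, and every $X$ occurring in $\bRZ_{\mathbf{D}}(X_0)$ is formal, by invariance under quasi-isogeny. By Theorem \ref{thm-ZL}, Lemma \ref{lem-isog} and \eqref{eq-modp}, the functor $BT$ gives an equivalence $\mathcal{Z}\cong\bRZ_{\mathbf{D}}(X_0)$. In particular $\mathcal{Z}$ is a stack.

For $\uP=\uP_U$, the isomorphism $\gamma$ is an element $g\in LG(R)$ with $gU\mu^\sigma(p)=bf(g)$. By Lemma \ref{lem-EL}(ii), every object of $\mathcal{Z}$ is thus locally isomorphic to some $(\uP_U,g)$ with $(U,g)\in Y_b$. By Lemma \ref{lem-EL}(i), the morphisms $(\uP_U,g)\to(\uP_{U'},g')$ are the $h$ with $(U,g)=(U',g')\cdot h$. Theorem \ref{thm-quot} and Lemma \ref{lem-quot} now give
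\[
\bRZ_{G,\mu,b}\cong[Y_b/L^+_\mu G]\cong\mathcal{Z}\cong\bRZ_{\mathbf{D}}(X_0).
\]

The composite sends $(\sD_U,g)$ to $(BT(\uP_U),g)$, so on these objects it is evaluation on $\Lambda$ followed by $BT$. Every object is locally of this form, and $\RZ_{\mathbf{D}}(X_0)$ is a sheaf. Hence there is only one morphism $\RZ_{G,\mu,b}\to\RZ_{\mathbf{D}}(X_0)$ with this property. In particular our isomorphism is the evaluation map of \cite{Dan}.
\end{proof}

\begin{rmk}\label{rmk-slopes}
Above, slopes are those of the Verschiebung, that is, of the $p$-divisible group. Theorem \ref{thm-EL} also holds if one assumes instead that the Frobenius $bf$ on $\Lambda\otimes W(k)[1/p]$ has no slope $0$. This means that the dual of $\uP_u$ is nilpotent.

To see this, we use Lau's functor $\Phi$ from all $p$-divisible groups over $R$ to Zink displays \cite[Theorem C and \S2.2]{Lau2013}. It commutes with base change and duality, it identifies $\operatorname{Lie}X$ with $P_0/P_1$, and it is an equivalence from formal groups to nilpotent displays. By duality it is also an equivalence from groups with formal dual to displays with nilpotent dual. Both of these classes are stable under quasi-isogeny. So the proof above applies with the inverse of this equivalence in place of $BT$, and with $X_0=\Phi^{-1}(\uP_u)$.
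\end{rmk}

\end{document}
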